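\documentclass[aps,pre,reprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Symmetry of the Lyapunov spectrum and extensive chaos\\ in conservative phase oscillator networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conservation of the phase volume in a network of phase oscillators fixes only the sum of the Lyapunov exponents. Nevertheless, Pikovsky has recently found numerically that the spectrum of a large random network with conservative Kuramoto-type coupling is nearly symmetric. We prove that the finite-time spectrum of this network becomes self-averaging and symmetric in the thermodynamic limit. We prove the same for the genuine (infinite-time) exponents if the coupling constants have a quasiperiodic modulation, which can be arbitrarily weak and may even vanish as the network grows. For a modulation of fixed amplitude with small enough basic frequencies, we also prove that chaos is extensive. The modulated system is a deterministic volume-preserving flow; neither noise nor ergodicity is assumed.
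\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Weakly interacting self-sustained oscillators can be described by equations for their phases~\cite{PRK}. Usually these equations are dissipative, which makes synchronization possible. For some couplings, however, the phase volume is conserved. Known examples are dispersively coupled lattices, which are Hamiltonian~\cite{PR}, and the Kuramoto model with antisymmetric random couplings~\cite{SR,PE,LP}. Conservative behavior also occurs in reversible phase models~\cite{TP,Prev}. A general description of volume-preserving couplings in terms of pair-Hamiltonians, which may depend on time, has been given by Pikovsky~\cite{P}.

Such a network has in general no symplectic structure, so its Lyapunov exponents need not form pairs $\pm\lambda$. The simulations of Ref.~\cite{P} show that the pairing indeed fails for five oscillators. For large random Kuramoto-type networks it holds with an accuracy of about $10^{-3}$, and self-averaging is named there as a possible reason. A similar symmetry is seen in random neural networks, where it has been explained by time reversal, assuming that the spectrum does not depend on the realization of the couplings~\cite{EWA}. Full spectra of neural networks have recently been derived with cavity and mean-field methods~\cite{Clark,WD}; the interchange of the limits of long time and large size is left open in~\cite{WD}. For the disordered Kuramoto model, the available information on the exponents is mostly numerical~\cite{SR,LP}.

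The obstacle to a proof is that expansion accumulated over a long time interval may be undone later. Even for the standard map, proofs of positive metric entropy have appeared only recently~\cite{OAI,Sl}. Lower bounds on the exponents are more accessible in the presence of noise~\cite{BXY,BXYa,BBP}. Another possibility is known from the theory of linear quasiperiodic Schr\"odinger operators: one keeps the system deterministic, but chooses the function that defines the potential at random~\cite{Chan,Chu}.

In this paper we turn the observation of Ref.~\cite{P} into rigorous statements. For the ensemble used there, we prove symmetry and self-averaging at finite times, up to times that diverge with the network size (Sec.~\ref{sec:fin}). To reach infinite time, we adapt the idea of Refs.~\cite{Chan,Chu} to a nonlinear network and add a weak quasiperiodic modulation of the coupling constants (Sec.~\ref{sec:inf}). The coupling remains conservative and of Kuramoto type. The main step is an estimate of the lost expansion that is proportional to the network size. In Sec.~\ref{sec:chaos} we show that the resulting symmetric spectrum is nontrivial, with a finite fraction of positive exponents. We do not prove the infinite-time statement for a modulation that is exactly zero.

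\section{Random networks with conservative coupling}

\subsection{General formulation}

We consider $N$ oscillators with phases $x_k$,
\begin{equation}
\begin{gathered}
\dot x_k=\w_k+\sum_{j\ne k}\mathrm{Im}\big[K_{kj}e^{\ii(x_j-x_k)}\big]\;,\\
K=Q+\sigma W(\theta_1,\theta_2)\;,\quad \dot\theta_1=\nu\;,\quad\dot\theta_2=\beta\nu\;.
\end{gathered}
\label{eq:model}
\end{equation}
Here $0\le\sigma\le1$, $0<\nu\le1$, and $\beta=(\sqrt5-1)/2$. The matrices $Q$ and $W$ are anti-Hermitian with zero diagonal, so that \eqref{eq:model} is a volume-preserving flow on a torus of dimension $N+2$.

All parameters are drawn once, independently of each other, and are then kept fixed. For $k<j$ we set
\begin{equation}
Q_{kj}=N^{-1/2}\big(\kappa_1\mathcal N(0,1)+\ii\kappa_2\mathcal N(0,1)\big)\;,
\end{equation}
with $0\le\kappa_{1,2}\le1$. The frequencies $\w_k$ are Gaussian, with means and standard deviations bounded in modulus by a constant $\Omega$; zero deviation is allowed. For $\sigma=0$, the case $\kappa_1=\kappa_2=1$, $\w_k=0$ is the ensemble of Ref.~\cite{P}, and the case $\kappa_2=0$ is the antisymmetric model of Refs.~\cite{SR,LP}.

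For $k<j$, the functions $N^{1/2}W_{kj}$ are independent copies of the Fourier series
\begin{equation}
\begin{gathered}
w(\theta)=\sum_{q\in\mathbb Z^2}c_{q_1}c_{q_2}(g_q+\ii g'_q)e^{\ii q\cdot\theta}\;,\\
c_m^2=Z_\nu^{-1}\big[1+(\nu m)^{2r}\big]^{-1}\;,\qquad \sum_{m\in\mathbb Z}c_m^2=1\;.
\end{gathered}
\label{eq:w}
\end{equation}
Here $g_q,g'_q$ are independent standard Gaussian numbers, and $r\ge3$ is any fixed integer. Almost surely $w\in C^{r-1}$. The variances of its time derivatives up to order $r-1$ are bounded uniformly in $\nu$.

The symbol $\E$ denotes the average over the parameters and over uniformly distributed initial conditions. Positive constants $c,C$ may change from line to line. They depend only on $r$ and $\Omega$, and constants $C_p$ also on $p$.

\subsection{Properties of the Lyapunov spectrum}

Three exponents of \eqref{eq:model} vanish trivially: two belong to $\theta_{1,2}$, and one to the common shift of the phases along $\one=(1,\dots,1)$. We discard them. Let $M(t,t')$ be the propagator of phase perturbations modulo the common shift, acting in the space $\one^\perp$. Let $s_1\ge\dots\ge s_{N-1}$ be the singular values of $M(T,0)$. We define
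\begin{equation}
\begin{gathered}
\lambda_i(T)=\frac{\ln s_i}{T}\;,\qquad \lambda_i=\lim_{T\to\infty}\lambda_i(T)\;,\\
\rho_i(T)=\E\lambda_i(T)\;,\qquad T_N=\frac{\sqrt{\ln N}}{100}\;.
\end{gathered}
\end{equation}
The limit is taken at fixed $N$. It exists almost surely by the Oseledets theorem~\cite{PP} and may depend on the initial condition. We take $N$ so large that $T_N\geq1$, and prove the following.

\textbf{(A)} \emph{For all $0\le\sigma\le1$, including the unmodulated network, $\rho_i(T)=-\rho_{N-i}(T)$. For $1\le T\le T_N$,}
\begin{equation}
\frac1N\sum_i\E|\lambda_i(T)-\rho_i(T)|\le CN^{-1/12}\;.
\label{eq:A}
\end{equation}

\textbf{(B)} \emph{For all $0<\sigma\le1$ and $0<\nu\le1$, the infinite-time exponents satisfy}
\begin{equation}
\frac1N\sum_i\E|\lambda_i-\rho_i(T_N)|\le C\e_N^{1/3}\;,
\label{eq:B}
\end{equation}
\emph{where $\e_N=T_N^{-1}\ln(2T_N/\sigma)$. Consequently,}
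\begin{equation}
\frac1N\sum_i\E|\lambda_i+\lambda_{N-i}|\le C\e_N^{1/3}\;.
\label{eq:B2}
\end{equation}

\textbf{(C)} \emph{Fix $0<\sigma\le1$ and let $\nu\le c\sigma^{3/2}$. Then, for all large $N$,}
\begin{equation}
h_N\equiv\frac1N\E\sum_i\max(\lambda_i,0)\ge h\equiv c\sigma^{15}\;.
\label{eq:C}
\end{equation}
\emph{With probability tending to one, at least $h^2N/10$ exponents exceed $h/4$, and the Kolmogorov-Sinai entropy of the normalized phase volume is at least $hN/2$.}

Note that $\e_N\to0$ whenever $\ln(1/\sigma)=o(\sqrt{\ln N})$, e.g., for $\sigma=1/\ln N$. By the Markov inequality, the spectrum is then close to a nonrandom symmetric profile for most networks, on all but a vanishing fraction of the phase volume.

\subsection{Linearized dynamics}
\label{sec:lin}

We write $K_{kj}e^{\ii(x_j-x_k)}=A_{kj}+\ii B_{kj}$. The real matrix $A$ is antisymmetric and $B$ is symmetric. The equations of motion are $\dot x=\w+B\one$, and the Jacobian is
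\begin{equation}
J=A-\mathrm{diag}(D_k)=\sum_\ell A_\ell\Gamma_\ell\;,\qquad D=A\one\;.
\label{eq:J}
\end{equation}
The sum is over the links $\ell=(k,j)$, $k<j$, and
\[
\Gamma_\ell=\mathbf b^+_\ell(\mathbf b^-_\ell)^{\top}\;,\qquad \mathbf b_\ell^\pm=\mathbf e_j\pm\mathbf e_k\;,
\]
with the standard basis vectors $\mathbf e_k$. Thus the trajectory is governed by $B$ and its stability by $A$. Because $J\one=0$, the propagator $M$ is generated by the compression of $J$ to $\one^\perp$, and $\det M=1$. We denote the compressed matrices $J,\Gamma_\ell$ by the same letters.

Conservation of the volume makes the process $(\w,K(t),x(t))$ stationary. Therefore, at any fixed time and for given $\w$ and $x(t)$, the elements $A_\ell,B_\ell$ are centered Gaussian numbers with variances at most $2/N$, independent for different links. The sums $D_k$ and $(B\one)_k$ are then Gaussian with variances at most $2$, and all moments of the operator norms $\|A\|,\|B\|$ are bounded uniformly in $N$~\cite{Ver}. The distribution of the process is the same for every $\theta(0)$, because that of $w$ is translation invariant. We may thus put $\theta(0)=0$.

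We will work with the partial sums
\[
S_k(T)=\sum_{i\le k}\ln s_i\;,\quad L_k(T)=\E S_k(T)\;,\quad \Lambda_k=\sum_{i\le k}\lambda_i\;.
\]
Here $e^{S_k}$ is the largest expansion factor of $k$-dimensional volumes. The growth rate of such a volume is at most the sum of the $k$ largest eigenvalues of the symmetric part of $J$, with equality for $k=N-1$. This symmetric part is the compression of $-\mathrm{diag}(D_k)$. By majorization~\cite{Bh}, every convex function $F\ge0$ obeys
\begin{equation}
\sum_iF(\lambda_i(T))\le\frac1T\int_0^T\sum_kF(-D_k(t))\,dt\;.
\label{eq:maj}
\end{equation}
In particular,
\begin{equation}
\E\sum_i\lambda_i(T)^2\le2N\;,\qquad \E\sum_i\lambda_i(T)^4\le12N\;.
\label{eq:mom}
\end{equation}
The same bounds hold for $\lambda_i$ and $\rho_i$, by the Fatou and Jensen inequalities.

Below, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the Frobenius and trace norms. For a random matrix we also use the norms $[Y]_p=(N^{-1}\E\tr|Y|^p)^{1/p}$, which satisfy the H\"older inequality. For $|t-t'|\le1$,
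\begin{equation}
\begin{gathered}
{[J]_p}\le C_p\;,\qquad [M(t,t')]_p\le C_p\;,\\
{[M(t,t')-\Id]_p}\le C_p|t-t'|\;.
\end{gathered}
\label{eq:sch}
\end{equation}
The first bound follows from \eqref{eq:J}, the second from \eqref{eq:maj} with exponential $F$, and the third from $\dot M=JM$.

\section{Symmetry at finite times}
\label{sec:fin}

\subsection{Time reversal}

We first apply the reversal argument of Ref.~\cite{EWA}. If $x(t)$ solves \eqref{eq:model}, then $-x(-t)$ solves the same equations with the same frequencies and with the couplings $-K_{kj}^*(-t)$. These couplings have the same distribution as $K_{kj}(t)$. The new Jacobian is $-J(-t)$, and its propagator over time $T$ is $M(0,-T)^{-1}$. By stationarity, $M(T,0)$ and its inverse are therefore equally distributed, so that
\begin{equation}
\rho_i(T)=-\rho_{N-i}(T)\;.
\label{eq:sym}
\end{equation}
This relation compares different networks. To obtain a property of a single network, we need self-averaging.

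\subsection{Self-averaging}

We regard $S_k(T)$ as a function of $x(0)$ and of all the standard Gaussian numbers that define $\w,Q,W$. The Poincar\'e inequality for this product measure reads $\Var S_k\le\E|\nabla S_k|^2$~\cite{Bog}.

Consider a variation of these arguments of unit Euclidean length. It gives $|\delta x(0)|\le1$, $|\delta\w|\le\Omega$, and $\|\delta K(t)\|_F\le CN^{-1/2}$. We denote
\[
U=\int_0^T\max_k|D_k|\,dt\;,\quad V(t)=1+\|B\|+\max_k|(B\one)_k|\;.
\]
Within $[0,T]$, all propagators (with or without compression) and their inverses have norms at most $e^U$. The inhomogeneous term in the equation for $\delta x$ has length at most $|\delta\w|+\sqrt N\|\delta K\|\le C$. Hence $|\delta x(t)|\le CTe^U$ for $T\ge1$. From
\[
\delta A_{kj}=\mathrm{Re}\big[\delta K_{kj}e^{\ii(x_j-x_k)}\big]-B_{kj}(\delta x_j-\delta x_k)
\]
and $\delta D=\delta A\,\one$ we get $\|\delta J\|_F\le CV(1+|\delta x|)$. For $M=M(T,0)$ one has $|\delta S_k|\le\|M^{-1}\delta M\|_1$, where
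\[
M^{-1}\delta M=\int_0^TM(t,0)^{-1}\,\delta J(t)\,M(t,0)\,dt\;.
\]
Since $\|\cdot\|_1\le\sqrt N\|\cdot\|_F$, it follows that
\[
|\nabla S_k|\le C\sqrt N\,Te^{3U}\int_0^TV\,dt\;.
\]

The Gaussian bounds of Sec.~\ref{sec:lin} give $\E V^4\le C\ln^2N$ and $\E e^{p\max|D_k|}\le2Ne^{p^2}$. We take $p=\sqrt{\ln N}$ and $T\le T_N=p/100$. Then the Jensen inequality and stationarity yield
\[
\E e^{12U}\le\E e^{12T\max|D_k|}\le(2N^2)^{12T/p}\le CN^{0.24}\;.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}
\Var S_k(T)\le CN^{1.12}T^4\ln N\le CN^{3/2}\;.
\label{eq:var}
\end{equation}

\subsection{From partial sums to exponents}
\label{sec:conv}

Let $y_i$ be a random and $\rho_i$ a nonrandom nonincreasing sequence, $1\le i<N$. Suppose that both have zero sum and obey the first bound in \eqref{eq:mom}. We show that
\begin{equation}
\begin{gathered}
\max_k\E\Big|\sum_{i\le k}(y_i-\rho_i)\Big|\le\e N\\
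\text{implies}\quad\sum_i\E|y_i-\rho_i|\le C\e^{1/3}N\;.
\end{gathered}
\label{eq:conv}
\end{equation}
Put $m=\lceil\e^{2/3}N\rceil$. For $i\ge m$, the number $y_i$ does not exceed the mean of $y_{i-m+1},\dots,y_i$. Thus
\[
\E\max(y_i-\rho_i,0)\le\rho_{i-m+1}-\rho_i+2\e N/m\;.
\]
The differences of $\rho$ telescope, and their sum is at most $2\sqrt{2(m-1)N}$. The same bound holds for the total contribution of the indices $i<m$. So the positive parts of $y_i-\rho_i$ sum on average to at most $C\e^{1/3}N$. The negative parts have the same sum, which gives \eqref{eq:conv}.

By \eqref{eq:var}, we can take $y_i=\lambda_i(T)$ and $\e=CN^{-1/4}$. Together with \eqref{eq:sym}, this proves (A).

\section{Symmetry at infinite time}
\label{sec:inf}

The sum $S_k$ is subadditive along a trajectory. Therefore $\Lambda_k$ does not exceed the time average of $S_k(T)/T$ over consecutive intervals of length $T$. Time averaging does not increase the mean absolute deviation, so \eqref{eq:var} gives, without any ergodicity assumption,
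\begin{equation}
\E\max\big(\Lambda_k-L_k(T_N)/T_N,\,0\big)\le CN^{3/4}\;.
\label{eq:up}
\end{equation}
This holds for $\sigma=0$ as well. We now assume $\sigma>0$ and derive a matching lower bound on $\E\Lambda_k$.

\subsection{Variations of the coupling that keep the trajectory}
\label{sec:hid}

We show that a long piece of a trajectory leaves a part of the Jacobian undetermined, and that this part is exactly Gaussian. Let $T\ge1$ and $0<\tau\le1$.

In the coordinates $y=\theta/\nu$, the driving torus has side $L=2\pi/\nu$, and $y(t)=(t,\beta t)$. The strip
\[
y=(t,\beta t+z)\;,\quad -T\le t\le T+1\;,\quad|z|<d\;,
\]
with $d=\min(1,\nu^{-2}T^{-1})\geq 1/T$, does not overlap itself on this torus. Indeed, an overlap requires $t-t'=jL$ with an integer $j\ne0$. The distance from $j\beta$ to the nearest integer is at least $1/(3|j|)$. Hence one would have $|z-z'|\ge L^2/(9T)>2d$.

For a function $f$ on the torus, let $|f|_{\mathcal H}^2$ be the sum of the squares of the numbers $g_q,g_q'$ that produce $f$ in \eqref{eq:w}. By the Parseval identity,
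\begin{equation}
|f|^2_{\mathcal H}=\Big(\frac{\nu Z_\nu}{2\pi}\Big)^2\sum_{a,b\in\{0,r\}}\int|\partial_{y_1}^a\partial_{y_2}^bf|^2\,d^2y\;,
\label{eq:cm}
\end{equation}
where $c\le\nu Z_\nu\le C$. Collections of such functions, one for each link, form a real Hilbert space $\mathcal H$ of variations of $N^{1/2}W$ (the Cameron-Martin space).

We fix a smooth function $\varphi_0\ge0$ with support in $(0,1)$ and unit integral, and put $\varphi(t)=\tau^{-1}\varphi_0(t/\tau)$. We also fix a smooth real function $\chi$ with support in $(-1,1)$ and $\chi(0)=1$. Let $\alpha=(m,\ell)$, where $\ell=(k,j)$ runs over all links and $m$ over a chosen set of integers in $[0,T]$. We define $X_\alpha\in\mathcal H$ as the variation of link $\ell$ alone that equals
\begin{equation}
\varphi(t-m)\,e^{-\ii\psi_\ell(t)}\,\chi(z/d)\;,\qquad\psi_\ell=x_j-x_k\;,
\label{eq:X}
\end{equation}
in the strip and vanishes outside of it.

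Adding $\xi X_\alpha$ with real $\xi$ changes $K_\ell e^{\ii\psi_\ell}$ by the real quantity $\sigma N^{-1/2}\xi\varphi(t-m)$. Thus $B$ and the trajectory remain the same on the whole interval $[-T,T+1]$, while $J$ acquires the term $\sigma N^{-1/2}\xi\varphi(t-m)\Gamma_\ell$.

Different $X_\alpha$ are orthogonal, because they belong to different links or have disjoint supports. Their squared norms $\gamma_\alpha=|X_\alpha|_{\mathcal H}^2$ satisfy
\begin{equation}
\gamma_\alpha\ge c\,d\,\tau^{-2r-1}\;,\qquad\E\gamma_\alpha\le Cd^{-4r}\tau^{-2r-1}\;.
\label{eq:gam}
\end{equation}
The first bound holds because a function supported in a $y_1$-interval of length $\tau$ obeys $\int|\partial_{y_1}^rf|^2\ge\tau^{-2r}\int|f|^2$.

For the second bound, it suffices by \eqref{eq:cm} to show that the time derivatives of $e^{-\ii\psi_\ell}$ up to order $r$ have bounded mean squares. By stationarity we evaluate them at $t=0$. Repeated use of \eqref{eq:model} gives a bounded number of multiple sums. Apart from frequencies and phase factors, each sum contains $p\le r$ elements of $K$, of its time derivatives up to order $r-1$, or of their conjugates. Each element attaches one new summation index to an earlier index. In the mean square of such a sum, a term survives only if every link in it occurs at least twice. Such a term has at most $p$ distinct links, and hence at most $p$ distinct indices besides $k,j$. So there are $O(N^p)$ terms of size $O(N^{-p})$, as required.

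Next we find the distribution of the coordinates along $X_\alpha$. This needs care because $X_\alpha$ depends on $W$. The argument is of the type used by \"Ust\"unel and Zakai~\cite{UZ}. We fix $x(0),\w,Q$, and let $\nabla$ be the gradient with respect to the Gaussian numbers in $W$. We write $\partial_X=\langle X,\nabla\rangle$ and define the adjoint $\nabla^*$ by $\E\,\partial_X\Phi=\E\,\Phi\nabla^*X$. We call a quantity smooth if it and all its gradients have finite moments of all orders. If the fields $X,X'$ are smooth, then so is $\nabla^*X$~\cite{Nu}, and
\begin{equation}
\partial_{X'}\nabla^*X=\langle X,X'\rangle+\nabla^*(\partial_{X'}X)+\tr(\nabla X\,\nabla X')\;.
\label{eq:comm}
\end{equation}
For finitely many variables, where $\nabla^*X=g\cdot X-\operatorname{div}X$, this is a direct calculation; the general case follows by approximation. Our fields are smooth. Indeed, the map $W\mapsto X_\alpha$ from $C^{r-1}$ to $\mathcal H$ is infinitely differentiable, and its derivatives grow at most exponentially in $\|W\|_{C^{r-1}}$. This norm has Gaussian tails by the Fernique theorem~\cite{Bog}.

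We apply \eqref{eq:comm} to $X_\alpha$ and $X_{\alpha'}$. The second term vanishes, because $X_\alpha$ depends only on the trajectory, which $X_{\alpha'}$ does not change. The third term vanishes by causality. To see this, let $f(t)$ denote the values of $f\in\mathcal H$ at the points $y(t)$, $0\le t\le T+1$. The linearized equations give
\[
|(\nabla X_\alpha f)(t)|\le\mathrm{const}\int_0^t|f(t')|\,dt'\;,
\]
and $\nabla X_\alpha f=0$ if $f(t)\equiv0$. By the Gronwall lemma, $\nabla X_\alpha\nabla X_{\alpha'}$ has no nonzero eigenvalue. It is a product of two Hilbert-Schmidt operators, so its trace is zero by the Lidskii theorem.

Thus $\xi_\alpha=\gamma_\alpha^{-1}\nabla^*X_\alpha$ has derivative $1$ along $X_\alpha$ and derivative $0$ along the other fields. Let $\mathcal F$ be the sigma-algebra generated by $x(0),\w,Q$ and by all smooth quantities whose derivatives along every $X_\alpha$ vanish. It contains the $\gamma_\alpha$. For a bounded quantity $\Phi$ of this kind and real numbers $u_\alpha$, the expression
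\[
\E\,\Phi\exp\sum_\alpha\Big(\ii su_\alpha\xi_\alpha+\frac{s^2u_\alpha^2}{2\gamma_\alpha}\Big)
\]
does not depend on $s$. Indeed, in its derivative the definition of $\nabla^*$ replaces the factor $\xi_\alpha$ by $\ii su_\alpha/\gamma_\alpha$, and the terms cancel. Comparing $s=0$ with $s=1$, we see that for given $\mathcal F$ the $\xi_\alpha$ are independent centered Gaussian numbers with variances $1/\gamma_\alpha$.

With $\zeta_\alpha=\sigma N^{-1/2}\xi_\alpha$ we arrive, for $-T\le t\le T+1$, at
\begin{equation}
\begin{gathered}
J(t)=J^0(t)+\sum_{\alpha=(m,\ell)}\zeta_\alpha\,\varphi(t-m)\,\Gamma_\ell\;,\\
\E(\zeta_\alpha^2\,|\,\mathcal F)=\frac{\sigma^2}{N\gamma_\alpha}\;.
\end{gathered}
\label{eq:hid}
\end{equation}
The remainder $J^0$ has zero derivatives along all $X_\alpha$, so it is determined by $\mathcal F$.

\subsection{Overlap of expanding subspaces}

We write
\[
M(T+1,-T)=M(T+1,1)\,G\,M(0,-T)\;,
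\]
where $G=M(1,0)$. Let the columns of $E_-$ be the first $k$ left singular vectors of $M(0,-T)$, and those of $E_+$ the first $k$ right singular vectors of $M(T+1,1)$. The product has a $k\times k$ minor, in the corresponding orthonormal bases, equal to the two largest expansion factors times $\det H$, where $H=E_+^\top GE_-$. Therefore
\begin{equation}
L_k(2T+1)\ge2L_k(T)+\E\ln|\det H|\;.
\label{eq:sup}
\end{equation}
We need a Wegner-type bound~\cite{We} on the number $n_\eta$ of singular values of $H$ that do not exceed $\eta$. We will show that
\begin{equation}
\E n_\eta\le CN\big(\eta T^{2r}/\sigma\big)^{1/(r+4)}\;.
\label{eq:weg}
\end{equation}

We use \eqref{eq:hid} with $m=0$ only. Then $E_\pm$ are determined by $\mathcal F$, and, with $\partial_\ell=\partial/\partial\zeta_\ell$,
\begin{equation}
\partial_\ell G=\int\varphi(t)\,M(1,t)\Gamma_\ell M(t,0)\,dt\;.
\label{eq:dG}
\end{equation}
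Consider the convex function $\Psi(H)=\tr(H^\top H+\eta^2)^{1/2}$. Its gradient has operator norm at most one. Its second derivative in a direction $Y$ satisfies
\begin{equation}
\Psi''[Y,Y]\ge\frac1{3\eta}\sum_{a,b}Y_{ab}^2\;,
\label{eq:hess}
\end{equation}
where $Y$ is written in the singular bases of $H$, and $a,b$ run over the $n_\eta$ small singular values. To check this, write $\Psi=\frac12\tr F(\hat H)$, with $F(\mu)=\sqrt{\mu^2+\eta^2}$ and $\hat H=\left(\begin{smallmatrix}0&H\\H^\top&0\end{smallmatrix}\right)$. In the eigenbasis of $\hat H$ one has~\cite{Bh}
\[
\Psi''[Y,Y]=\frac12\sum_{i,j}\frac{F'(\mu_i)-F'(\mu_j)}{\mu_i-\mu_j}\,\hat Y_{ij}^2\;.
\]
All the coefficients are positive, and they exceed $1/(3\eta)$ if $|\mu_i|,|\mu_j|\le\eta$.

Gaussian integration by parts at fixed $\mathcal F$ gives $\E\,\partial_\ell^2\Psi=N\sigma^{-2}\E\,\gamma_\ell\zeta_\ell\partial_\ell\Psi$. We sum this over the links and use \eqref{eq:dG} and \eqref{eq:hess}:
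\begin{equation}
\begin{gathered}
\frac1{3\eta}\E\sum_{\ell,a,b}(\partial_\ell H)_{ab}^2\le\E\sum_\ell\|\partial_\ell^2G\|_1\\
+\int\varphi(t)\,\E\|M(1,t)\,\Xi\,M(t,0)\|_1\,dt\;,
\end{gathered}
\label{eq:ibp}
\end{equation}
where $\Xi=N\sigma^{-2}\sum_\ell\gamma_\ell\zeta_\ell\Gamma_\ell$.

We first bound the right-hand side. The terms of $\Xi$ are uncorrelated, so $\E\|\Xi\|_F^2\le4N\sigma^{-2}\sum_\ell\E\gamma_\ell$. By \eqref{eq:gam}, this gives $[\Xi]_2\le CN\sigma^{-1}T^{2r}\tau^{-r-1/2}$. By \eqref{eq:sch} and the H\"older inequality, the integral in \eqref{eq:ibp} is at most $CN[\Xi]_2$.

The matrix $\partial_\ell^2G$ is an average of products $M_1\Gamma_\ell M_2\Gamma_\ell M_3$, where the $M_i$ are propagators over times at most one (extended by zero on $\one$). Such a product has rank at most one. Its trace norm is at most
\[
C\big(|M_1\mathbf b_\ell^+|^3+|M_2\mathbf b_\ell^+|^3+|M_3^\top\mathbf b_\ell^-|^3\big)\;.
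\]
Moreover,
\[
\sum_\ell|M\mathbf b_\ell^\pm|^3\le4N\sum_j|M\mathbf e_j|^3\le4N\tr|M|^3\;.
\]
So the first term on the right of \eqref{eq:ibp} is at most $CN^2$, and the whole right-hand side is at most
\begin{equation}
CN^2\sigma^{-1}T^{2r}\tau^{-r-1/2}\;.
\label{eq:rhs}
\end{equation}

We now bound the left-hand side from below. Let $\mathbf u_a,\mathbf v_a\in\one^\perp$ be the left and right singular vectors of $H$, multiplied by $E_+$ and $E_-$, respectively. Each of these two families is orthonormal. We put $\mathbf u_a(t)=M(1,t)^\top\mathbf u_a$ and $\mathbf v_a(t)=M(t,0)\mathbf v_a$. We call an index $a$ good if, for all $0\le t\le\tau$,
\[
\begin{gathered}
|\mathbf u_a(0)|\ge\sqrt\tau\;,\qquad|\mathbf u_a(t)-\mathbf u_a(0)|\le\sqrt\tau/10\;,\\
|\mathbf v_a(t)-\mathbf v_a(0)|\le1/10\;.
\end{gathered}
\]
Since $1\le|\mathbf u_a(0)|\,|G^{-1}\mathbf u_a|$, the first condition fails for at most $\tau\|G^{-1}\|_F^2$ indices. Furthermore,
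\[
\sum_a\max_{t\le\tau}|\mathbf u_a(t)-\mathbf u_a(0)|^2\le\tau\int_0^\tau\|M(1,t)J(t)\|_F^2\,dt\;.
\]
The mean of this expression is at most $C\tau^2N$, and the same holds for $\mathbf v_a$. Hence the mean number of indices that are not good is at most $C\tau N$.

Let $a,b$ be good indices of small singular values, and let $\eta\le\sqrt\tau/2$. Define $Y=\int\varphi(t)\,\mathbf u_a(t)\mathbf v_b(t)^\top dt$. For a link $\ell=(i,j)$, Eq.~\eqref{eq:dG} gives
\[
(\partial_\ell H)_{ab}=(Y_{ij}-Y_{ji})+(Y_{jj}-Y_{ii})\;.
\]
All row and column sums of $Y$ vanish. Thus the products of the two brackets cancel in the sum over links, and
\begin{equation}
\sum_\ell(\partial_\ell H)_{ab}^2\ge\tfrac12\|Y-Y^\top\|_F^2\;.
\label{eq:anti}
\end{equation}
For $Y_0=\mathbf u_a(0)\mathbf v_b^\top$ we have $|\tr Y_0|=|H_{ab}|\le\eta$, and therefore
\[
\|Y_0-Y_0^\top\|_F^2=2|\mathbf u_a(0)|^2-2H_{ab}^2\ge\tfrac32|\mathbf u_a(0)|^2\;.
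\]
Also $\|Y-Y_0\|_F\le0.21|\mathbf u_a(0)|$. It follows that $\|Y-Y^\top\|_F\ge0.8\sqrt\tau$, so that \eqref{eq:anti} is at least $\tau/4$.

If $n'$ of the $n_\eta$ indices are good, the left-hand side of \eqref{eq:ibp} is thus at least $\tau\E n'^2/(12\eta)$. Comparison with \eqref{eq:rhs} gives
\[
\E n_\eta\le CN\Big[\tau+\big(\eta T^{2r}\sigma^{-1}\tau^{-r-3/2}\big)^{1/2}\Big]\;.
\]
The matrix $H$ does not depend on $\tau$, which we are free to choose. If $\eta T^{2r}/\sigma\le1/4$, we take $\tau^{r+4}=\eta T^{2r}/\sigma$. Then $\eta\le\sqrt\tau/2$, and \eqref{eq:weg} follows. For larger $\eta$, the bound \eqref{eq:weg} is trivial.

\subsection{Doubling of the time interval}

Let $\eta_0=\sigma T^{-2r}(k/N)^{r+4}$. We use \eqref{eq:weg} for $\eta<\eta_0$, and $n_\eta\le k$ otherwise:
\[
-\E\ln|\det H|\le\int_0^1\E n_\eta\,\frac{d\eta}{\eta}\le Ck\ln\frac{2TN}{\sigma k}\;.
\]
The loss in \eqref{eq:sup} is thus only logarithmic in $T$. It can be summed over successive doublings, as is customary for quasiperiodic cocycles~\cite{GS}. For $t_j=2^j(T+1)-1$ we have
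\[
\frac{L_k(t_{j+1})}{t_{j+1}+1}\ge\frac{L_k(t_j)}{t_j+1}-\frac{Ck}{2^{j+1}(T+1)}\ln\frac{2t_jN}{\sigma k}\;.
\]
By the subadditive ergodic theorem, the left-hand side tends to $\E\Lambda_k$. Summing over $j$, we obtain for all $T\ge1$ and all $k$
\begin{equation}
(T+1)\,\E\Lambda_k\ge L_k(T)-Ck\ln\frac{2TN}{\sigma k}\;.
\label{eq:low}
\end{equation}
The constant does not depend on $N$. This is what allows one to interchange the limits of long time and large size.

We put $T=T_N$ and use $L_k(T)\le CNT$ and $k\ln(N/k)\le N$. This gives $\E\Lambda_k\ge L_k(T_N)/T_N-CN\e_N$. Together with \eqref{eq:up}, it implies
\[
\E|\Lambda_k-L_k(T_N)/T_N|\le CN\e_N\;.
\]
Now \eqref{eq:conv} yields \eqref{eq:B}, and \eqref{eq:sym} yields \eqref{eq:B2}. This proves (B).

\section{Extensive chaos}
\label{sec:chaos}

A spectrum consisting of zeros would also be symmetric. We exclude this possibility by showing that the logarithms of the singular values spread at least as $\sqrt T$, which is more than the loss in \eqref{eq:low}. We take an integer $T\le\nu^{-2}$, so that $d=1$, and use \eqref{eq:hid} with $m=0,\dots,T-1$. For given $\mathcal F$, the matrices $G_m=M(m+1,m)$ are independent. What follows is a quantitative argument in the spirit of Furstenberg's theorem~\cite{Fu}, uniform in the dimension.

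\subsection{One time step}

Let $G=G_m$. Let $G'$ and $M'$ be obtained by replacing the $\zeta_\ell$ of this step with conditionally independent copies $\zeta'_\ell$. The primed propagators have the same distribution as the original ones, so they also obey \eqref{eq:sch}. The matrix $R=G^{-1}G'$ satisfies
\[
R-\Id=\int\varphi(t-m)\,M(t,m)^{-1}\Delta\,M'(t,m)\,dt\;,
\]
where $\Delta=\sum_\ell(\zeta'_\ell-\zeta_\ell)\Gamma_\ell$.

Put $a^2=\sigma^2\tau^{2r+1}$. By \eqref{eq:gam}, the conditional variances $v_\ell$ of the coefficients of $\Delta$ obey $v_\ell\le Ca^2/N$. They also obey $\E v_\ell v_{\ell'}\ge ca^4/N^2$, by convexity of $1/(\gamma_\ell\gamma_{\ell'})$. As in \eqref{eq:sch}, we obtain
\begin{equation}
[\Delta]_p\le C_pa\;,\qquad[R-\Id-\Delta]_p\le C_pa\tau\;.
\label{eq:R}
\end{equation}
The matrices $\Gamma_\ell$ have rank one, and $\Gamma_\ell^2=0$. The trace $\tr\Gamma_\ell\Gamma_{\ell'}$ equals $\pm1$ if the links have exactly one common node, and vanishes otherwise. There are $N(N-1)(N-2)$ such ordered pairs. The Wick rule therefore gives
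\begin{equation}
\begin{gathered}
\E\tr\Delta^2=0\;,\\
\E\tr\Delta^4=\sum_{\ell,\ell'}\E(v_\ell v_{\ell'})\,(\tr\Gamma_\ell\Gamma_{\ell'})^2\ge cNa^4\;.
\end{gathered}
\label{eq:wick}
\end{equation}

We write the eigenvalues of $R$ as $1+az_i$ and denote $\langle f(z)\rangle=N^{-1}\E\sum_if(z_i)$. Equations \eqref{eq:R} and \eqref{eq:wick}, together with the Weyl inequalities between eigenvalues and singular values~\cite{Bh}, give
\[
|\langle z^2\rangle|\le C\tau\;,\qquad\langle z^4\rangle\ge c-C\tau\;,\qquad\langle|z|^6\rangle\le C\;.
\]
For small $\tau$ it follows that $\langle|z|^2\rangle\ge\langle|z|^4\rangle^2/\langle|z|^6\rangle\ge c$, and hence
\[
\langle(\mathrm{Re}\,z)^2\rangle=\tfrac12\big(\langle|z|^2\rangle+\langle z^2\rangle\big)\ge c\;.
\]
Because the sixth moment is bounded, at least half of this lower bound comes from $|z|\le C$. In that region $\ln|1+az|=a\,\mathrm{Re}\,z+O(a^2)$. We now fix $\tau$ as a sufficiently small constant, independent of $N$, $\sigma$, and $\nu$. Then
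\begin{equation}
\E\sum_i\ln^2|1+az_i|\ge c\sigma^2N\;.
\label{eq:step}
\end{equation}

\subsection{Many time steps}

Positive definite matrices form a complete space of nonpositive curvature, if $\dist^2(P,P')$ is the sum of the squared logarithms of the eigenvalues of $P^{-1}P'$~\cite{Bh2}. The maps $P\mapsto G\cdot P=GPG^\top$ are isometries. For a random point $P$, define $\Var P=\min_O\E\dist^2(O,P)$, and let $\bar P$ be the minimizer. In a space of nonpositive curvature, every point $O$ satisfies the variance inequality~\cite{St}
\[
\E\dist^2(O,P)\ge\dist^2(O,\bar P)+\Var P\;.
\]
Let $G$ be independent of $P$, and let $G'$ be an independent copy of $G$. We apply this inequality to the point $G^{-1}\cdot O$, average over $G$, and use the triangle inequality:
\[
\Var(G\cdot P)\ge\Var P+\tfrac14\E\dist^2(G\cdot\bar P,G'\cdot\bar P)\;.
\]
The last term is the mean sum of the squared logarithms of the singular values of $\bar P^{-1/2}R\bar P^{1/2}$. By the Weyl inequalities, it is at least the corresponding sum for the moduli of the eigenvalues of $R$, whatever $\bar P$ is.

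We apply this at fixed $\mathcal F$ to $G_0,\dots,G_{T-1}$ in turn, starting from $P=\Id$. Then we average over $\mathcal F$ and use \eqref{eq:step}. Since $\dist^2(\Id,M\cdot\Id)=4\sum_i\ln^2s_i$, the singular values of $M(T,0)$ satisfy
\begin{equation}
\E\sum_i\ln^2s_i\ge c\sigma^2NT\;.
\label{eq:diff}
\end{equation}

\subsection{Entropy and the number of positive exponents}

We now bound the same sum from above, for fixed $T\ge2$ and $N\to\infty$. Let $k=\lceil N/T^4\rceil$. By \eqref{eq:mom} and the Cauchy-Schwarz inequality, the $k$ largest and the $k$ smallest singular values contribute at most $(2k\cdot12NT^4)^{1/2}\le CN$.

For the remaining ones, $-S_k^-/k\le\ln s_i\le S_k/k$. Here $S_k^-$ is defined as $S_k$ for the inverse matrix, and has the same distribution. By \eqref{eq:var}, $\E(S_k/k)^2=(L_k/k)^2+o(1)$. Since $\E\Lambda_k\le Nh_N$, Eq.~\eqref{eq:low} gives
\[
L_k/k\le2T^5h_N+C\ln(2T/\sigma)\;.
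\]
Comparing with \eqref{eq:diff}, we find for large $N$
\begin{equation}
c\sigma^2T\le T^{10}h_N^2+\ln^2(2T/\sigma)\;.
\end{equation}
We choose $T=\lceil C_1\sigma^{-3}\rceil$ with a large constant $C_1$. This is allowed if $\nu\le T^{-1/2}$, which holds for $\nu\le c\sigma^{3/2}$. The left-hand side then exceeds the logarithmic term by at least one. Hence $h_N\ge T^{-5}$, which is \eqref{eq:C}.

By \eqref{eq:B}, the positive numbers among $\rho_i(T_N)$ have a sum of at least $(h-o(1))N$. Since $\sum_i\rho_i^2\le2N$, at least $(h^2/8-o(1))N$ of them exceed $h/2$. Again by \eqref{eq:B}, with probability tending to one all but $o(N)$ of the corresponding $\lambda_i$ exceed $h/4$.

Finally, the flow \eqref{eq:model} is of class $C^2$ and preserves the volume. By the Pesin formula~\cite{Pe}, its entropy is the phase-space average of the sum of the positive exponents. By \eqref{eq:B}, the mean absolute difference between this quantity and $Nh_N$ is $o(N)$. This completes the proof of (C).

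\section{Conclusion}

We have shown that the symmetry of the Lyapunov spectrum in large random conservative networks, observed numerically in Ref.~\cite{P}, does not require a symplectic structure. It results from a time-reversal symmetry of the ensemble, which self-averaging transfers to individual networks and trajectories. For the unmodulated network we have proved this up to times of order $\sqrt{\ln N}$. With a quasiperiodic modulation, whose amplitude may vanish in the thermodynamic limit, it holds for the infinite-time exponents. For a fixed amplitude and small enough basic frequencies, the deterministic flow has a number of positive exponents proportional to $N$ on nearly all of its phase volume.

Several questions remain open. For $\sigma=0$ at infinite time we have only the symmetry of the ensemble and the one-sided bound \eqref{eq:up}, and our bound on the entropy vanishes as $\sigma\to0$. The estimates are averaged over the index, so they do not control individual extreme exponents. They are also asymptotic, with slow rates, and do not account for the accuracy seen in simulations of moderate size. Finally, we have not determined the profile $\rho_i$ or shown that it converges as $N\to\infty$. Inequality \eqref{eq:low} reduces this last problem, for the modulated network, to one at finite time, where mean-field methods~\cite{PE,Clark,WD} may be applicable.

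\end{document}
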